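\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\DP}{\negthinspace : \negthinspace}

\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker} \DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht} \DeclareMathOperator{\spec}{spec}

\numberwithin{equation}{section}

\begin{document}

\title{On the isomorphism problem for monoids of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

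\begin{abstract}
We study to what extent a noetherian domain is determined by the abstract multiplicative monoid of its nonzero ideals. We show that every isomorphism between two such monoids preserves inclusion among the ideals of grade at least two, and that on these ideals it stems from a unique compatible family of isomorphisms of factor rings. We deduce that the monoid of nonzero ideals is a complete isomorphism invariant for complete local domains of dimension at least two, for affine domains of dimension at least three over uncountable fields, and for polynomial rings in at least three indeterminates over uncountable noetherian domains. All three bounds are sharp, and the result on affine domains fails over the rationals.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $R$ be a noetherian domain, $\mathcal I (R)$ be the monoid of its nonzero ideals with usual ideal multiplication, and $\mathcal I^* (R) \subset \mathcal I (R)$ be the submonoid of invertible ideals. Multiplicative ideal theory seeks to read off properties of $R$ from the way in which its ideals multiply. For instance, Dedekind domains are recognized by the factoriality of $\mathcal I (R)$, and $R$ is integrally closed precisely when $\mathcal I^* (R)$ is a Krull monoid (\cite[Theorem 4.5]{Ge-Kh22}). The most far-reaching question of this kind is the {\it isomorphism problem}: if $\mathcal I (R)$ and $\mathcal I (S)$ are isomorphic monoids, are $R$ and $S$ isomorphic rings? Here only the product of ideals is given. Sums, intersections, and inclusions are not part of the data.

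The classical examples point to a negative answer. If $R$ is a Dedekind domain, then $\mathcal I (R)$ is free abelian, and it remembers nothing but the number of maximal ideals. By a theorem of Zariski, the integrally closed nonzero ideals of a two-dimensional regular local ring also form a free abelian monoid (\cite[Chapter 14]{Hu-Sw06}). In higher dimension the full monoid $\mathcal I (R)$ is not cancellative. For polynomial rings in at least two indeterminates, the study of its arithmetic was initiated by Geroldinger and Khadam \cite{Ge-Kh22} and continued by Bogdanovic, Cossu, and Khadam \cite{Bo-Co-Kh25, Bo-Co26}. The unions of sets of lengths and the sets of elasticities are the same for all these rings (\cite[Theorem 5.1]{Ge-Kh22}), so they do not tell the rings apart either.

Isomorphism problems have received much attention for power monoids, which embed into monoids of polynomial ideals in the basic case of $\N_0$ (\cite[Proposition 5.13]{Ge-Kh22}). We refer to the work of Bienvenu, Geroldinger, Rago, Tringali, and Yan (\cite{Bi-Ge25, Ra26, Tr26, Tr-Ya25}). Closest to our topic, Garc\'ia-S\'anchez and Tringali \cite{GS-Tr25} posed the isomorphism problem for semigroups of semigroup ideals and solved it for strongly archimedean cancellative duo monoids, and Garc\'ia-S\'anchez \cite{GS23} solved it for ideal class monoids of numerical monoids. In \cite{GS-Tr25} the monoid is recovered, up to units, as the submonoid of principal ideals. For rings, principal ideals are of little help and the addition has to be reconstructed. We are not aware of an earlier result of this type for $\mathcal I (R)$.

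In the present paper we show that the isomorphism problem has a positive answer for each of the following classes: complete local domains of dimension at least two, affine domains of dimension at least three over uncountable fields, and polynomial rings in at least three indeterminates over uncountable noetherian domains (Theorem \ref{5.1}). No assumption is made on the singularities. For the locally factorial domains in these classes, such as $\CC [X_1, X_2, X_3]$, we also determine the automorphism group of $\mathcal I (R)$. None of the three bounds can be lowered, and there are non-isomorphic regular affine domains of dimension three over $\Q$ whose monoids of ideals are isomorphic (Example \ref{5.4}).

These results rest on a description of isomorphisms which is valid for all noetherian domains. In Section \ref{2}, we identify the submonoid $\mathcal G (R) \subset \mathcal I (R)$ of ideals of grade at least two in multiplicative terms. In Section \ref{3}, we prove that on $\mathcal G (R)$ multiplication determines inclusion (Theorem \ref{3.1}). This is the main step, and it exploits the failure of cancellation (Proposition \ref{3.2}). In Section \ref{4}, we show that the isomorphisms $\Phi \colon \mathcal G (R) \to \mathcal G (S)$ correspond bijectively to the isomorphisms between certain completions of $R$ and $S$, so that $R/I \cong S/\Phi (I)$ for all $I \in \mathcal G (R)$ (Theorem \ref{4.1}). It follows, for example, that regularity can be read off from $\mathcal I (R)$, and we obtain a criterion for $\mathcal I (R) \cong \mathcal I (S)$ for all locally factorial domains. In Section \ref{5}, we return from the completions to the domains. Two classical ideas enter the last two sections, namely the coordinatization of submodule lattices and an algebraic version of Hartogs' theorem.

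\smallskip
\section{Background on the ideal theory of noetherian domains} \label{2}
\smallskip

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[a,b]$ for the set of integers between $a$ and $b$. The symbol $\subset$ allows equality. Rings and monoids are commutative and have an identity element.

\medskip
\centerline{\it In what follows, $R$ and $S$ always denote noetherian domains.}
\medskip

We denote by $\mathsf q (R)$ the quotient field of $R$, by $\overline R$ its integral closure, by $\mathfrak X (R)$ the set of height-one prime ideals, and by $\mathcal F (R)$ the monoid of nonzero fractional ideals. For $I, J \in \mathcal F (R)$, we set $(I \DP J) = \{ z \in \mathsf q (R) \colon zJ \subset I \}$ and $I_v = (R \DP (R \DP I))$. An {\it affine domain} over a field $K$ is a domain which is finitely generated as a $K$-algebra. For a set $\Omega$, let $\Sym (\Omega)$ be the group of all its permutations.

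Two standard facts will be used repeatedly. First, by the determinant trick (\cite[Corollaries 1.1.8 and 1.2.5]{Hu-Sw06}), for all $I, J, C \in \mathcal F (R)$,
\begin{equation} \label{reduction}
I \subset J \ \text{ and } \ IC = JC \quad \text{imply that} \quad I J^{n} = J^{n+1} \ \text{ for some } n \in \N \,.
\end{equation}
Second, by Krull's Intersection Theorem, every finitely generated $R$-module $M$ satisfies
\begin{equation} \label{krull}
\bigcap_{\mathfrak m \in \max (R)} \ \bigcap_{k \in \N} \mathfrak m^k M = \{0\} \,.
\end{equation}

\smallskip
\noindent
{\bf Ideals of grade at least two.} We set
\[
\mathcal G (R) = \{ I \in \mathcal I (R) \colon (R \DP I) = R \} \,.
\]
These ideals are also known as Glaz--Vasconcelos ideals (see \cite{Ge-Ki-Lo25}). They form a submonoid of $\mathcal I (R)$, and an ideal containing a member of $\mathcal G (R)$ lies in $\mathcal G (R)$. By a {\it regular pair} we mean an $R$-regular sequence $x,y$ of length two. For a proper ideal $I$, the following statements are equivalent (\cite[Section 1.2]{Br-He98}):
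\begin{itemize}
\item $I \in \mathcal G (R)$.
\item $I$ contains a regular pair.
\item $\depth R_{\mathfrak p} \ge 2$ for all prime ideals $\mathfrak p \supset I$.
\end{itemize}
If $R$ is integrally closed, then they hold if and only if $I$ has height at least two.

\smallskip
\begin{lemma} \label{2.1}
Let $x,y \in R$ be a regular pair and $\mathfrak b = \langle x,y \rangle$.
\begin{enumerate}
\item $x^2, y^2$ is a regular pair.

\item For every ideal $I \supset \mathfrak b$, the graded ring $\bigoplus_{n \ge 0} \mathfrak b^n / I \mathfrak b^n$ is a polynomial ring over $R/I$ in the classes of $x$ and $y$. Thus, the monomials of degree $n$ in $x$ and $y$ yield an $R/I$-basis of $\mathfrak b^n / I \mathfrak b^n$.

\item If $c \in R$ with $cy \in \langle x, y^2 \rangle$ or $cx \in \langle x^2, y \rangle$, then $c \in \mathfrak b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1. and for the case $I = \mathfrak b$ of 2., see \cite[Theorems 16.1 and 16.2]{Ma89}. Tensoring with $R/I$ gives 2. in general.

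3. If $cy = sx + ty^2$, then $(c - ty) y \in xR$, whence $c - ty \in xR$. If $cx = s x^2 + ty$, then $t = t_1 x$ with $t_1 \in R$, whence $c = sx + t_1 y$.
\end{proof}

\smallskip
\begin{lemma} \label{2.2}
If $R$ is locally factorial, then $\mathcal I (R) = \mathcal I^* (R) \times \mathcal G (R)$, and $\mathcal I^* (R)$ is free abelian with basis $\mathfrak X (R)$.
\end{lemma}

\begin{proof}
The domain $R$ is Krull and its divisorial ideals are invertible, which gives the second statement. If $I \in \mathcal I (R)$ and $A = I_v$, then $(R \DP A^{-1} I) = A (R \DP I) = R$, whence $I = A (A^{-1} I)$ with $A^{-1} I \in \mathcal G (R)$. Conversely, if $I = AJ$ with $A \in \mathcal I^* (R)$ and $J \in \mathcal G (R)$, then $A = I_v$ and $J = A^{-1} I$.
\end{proof}

\smallskip
\noindent
{\bf Isomorphisms.} Whenever an isomorphism $\Phi$ between monoids of (fractional) ideals is given, we use the abbreviation $I' = \Phi (I)$.

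\smallskip
\begin{proposition} \label{2.3}
Let $\Phi \colon \mathcal I (R) \to \mathcal I (S)$ be a monoid isomorphism.
\begin{enumerate}
\item $\Phi ( \mathcal I^* (R)) = \mathcal I^* (S)$ and $\Phi ( \mathcal G (R)) = \mathcal G (S)$.

\item $\Phi$ extends to an isomorphism $\Phi \colon \mathcal F (R) \to \mathcal F (S)$. If $\overline R$ is a finitely generated $R$-module, then $\Phi ( \overline R) = \overline S$ and $\Phi ( \mathcal I ( \overline R)) = \mathcal I ( \overline S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By \cite{An-Ro97}, the cancellative elements of $\mathcal I (R)$ are the locally principal ideals. Since $R$ is noetherian, these are the invertible ideals, and the first equality follows. For the second one, it suffices to show that an ideal $I \in \mathcal I (R)$ lies in $\mathcal G (R)$ if and only if
\[
A \mid IJ \quad \text{implies} \quad A \mid J \qquad \text{for all $A \in \mathcal I^* (R)$ and all $J \in \mathcal I (R)$} \,.
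\]
Note that an invertible ideal divides an ideal if and only if it contains it. If $I \in \mathcal G (R)$ and $IJ \subset A$, then $A^{-1} J \subset (R \DP I) = R$. Conversely, suppose that the condition holds, and let $a, b \in R \setminus \{0\}$ with $b/a \in (R \DP I)$. Then $aR \mid I (bR)$, whence $b/a \in R$.

2. Every fractional ideal has the form $A^{-1} I$ with $A \in \mathcal I^* (R)$ and $I \in \mathcal I (R)$, and $A^{-1} I = B^{-1} J$ is equivalent to $BI = AJ$. Thus, by 1., $A^{-1} I \mapsto (A')^{-1} I'$ is a well-defined isomorphism.

Let $E \in \mathcal F (R)$ be idempotent. Then $E$ is a nonzero idempotent ideal of the noetherian domain $(E \DP E)$, whence $E = (E \DP E)$. So the idempotents of $\mathcal F (R)$ are the overrings of $R$ which are finitely generated as modules. Their union is $\overline R$, and for two of them we have $E_1 \subset E_2$ if and only if $E_1 E_2 = E_2$. Now let $\overline R$ be finitely generated. Then $\overline R$ is the largest idempotent of $\mathcal F (R)$, whence $\Phi ( \overline R)$ is the largest idempotent of $\mathcal F (S)$ and equals $\overline S$. Hence $\Phi$ maps $\mathcal F ( \overline R) = \{ I \overline R \colon I \in \mathcal F (R) \}$ onto $\mathcal F ( \overline S)$. Since almost integral elements over $R$ are integral, an element $I \in \mathcal F ( \overline R)$ is contained in $\overline R$ if and only if there is $A \in \mathcal I^* (R)$ with $A I^n \in \mathcal I (R)$ for all $n \in \N$. The same holds over $S$, and this condition is preserved by $\Phi$ and $\Phi^{-1}$.
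\end{proof}

\smallskip
\section{On the inclusion of ideals} \label{3}
\smallskip

If $R$ is locally factorial, then by Lemma \ref{2.2} every permutation of $\mathfrak X (R)$ extends to an automorphism of $\mathcal I (R)$ which fixes $\mathcal G (R)$ elementwise. Thus, isomorphisms between monoids of ideals need not preserve inclusion. This section shows that they do so on $\mathcal G (R)$.

\smallskip
\begin{theorem} \label{3.1}
Let $\Phi \colon \mathcal G (R) \to \mathcal G (S)$ be a monoid isomorphism and let $I, J \in \mathcal G (R)$. Then $I \subset J$ if and only if $\Phi (I) \subset \Phi (J)$. In particular, $\Phi$ preserves finite sums and finite intersections.
\end{theorem}

For $I, J \in \mathcal G (R)$, we write $I \sim J$ if $IC = JC$ for some $C \in \mathcal G (R)$. This is a congruence relation, which is preserved by isomorphisms. An equation $IC = JC$ implies that $(I+J) C = JC$. The standard example is
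\begin{equation} \label{standard}
\langle x^2, y^2 \rangle \langle x,y \rangle^2 = \langle x,y \rangle^2 \langle x,y \rangle^2 \,.
\end{equation}
Multiplication by an ideal $C$ with $IC = JC$ will usually identify many further ideals. Our key tool says that, for a suitable $C$, it identifies no two ideals above $I+J$.

\smallskip
\begin{proposition} \label{3.2}
Let $I_1, I_2 \in \mathcal G (R)$ with $I_1 \sim I_2$. Then there is $C \in \mathcal G (R)$ with the following two properties.
\begin{itemize}
\item[(a)] $I_1 C = I_2 C$.

\item[(b)] If $H$ and $J$ are ideals of $R$ with $I_1 + I_2 \subset J$ and $HC \subset JC$, then $H \subset J$.
\end{itemize}
\end{proposition}

\begin{proof}
We set $Q = I_1 + I_2 = \langle a_1, \ldots, a_r \rangle$ and choose $B \in \mathcal G (R)$ with $I_1 B = I_2 B = QB$. If $Q = R$, then $C = B$ has both properties. Suppose that $Q \ne R$, and choose a regular pair $x, y \in QB$. We define $\mathfrak d = \langle x^2, y^2 \rangle$, $e_i = x^{2i} y^{2(r-i)}$ for $i \in [0,r]$,
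\[
N = \mathfrak d^{r+1} + \sum_{i=1}^r \langle a_i e_0 + y e_i, \, x e_i \rangle \,, \quad \text{and} \quad C = x e_0 R + BN \,.
\]
Since $C \supset B \mathfrak d^{r+1}$, we have $C \in \mathcal G (R)$.

(a) For every $i \in [1,r]$, we have
\[
a_i x e_0 = x (a_i e_0 + y e_i) - y (x e_i) \in QBN \,.
\]
Therefore $QC = QBN = I_{\nu} BN \subset I_{\nu} C \subset QC$ for $\nu \in [1,2]$.

(b) We first show that every $c \in R$ with $c x e_0 \in N$ lies in $Q$. There are $c_i, d_i \in R$ such that
\[
c x e_0 - \sum_{i=1}^r \big( c_i (a_i e_0 + y e_i) + d_i x e_i \big) \in \mathfrak d^{r+1} \,.
\]
By Lemma \ref{2.1} (items 1 and 2), the classes of $e_0, \ldots, e_r$ form an $R/\mathfrak d$-basis of $\mathfrak d^r / \mathfrak d^{r+1}$, whence
\[
c_i y + d_i x \in \mathfrak d \ \text{ for all } i \in [1,r] \qquad \text{and} \qquad cx - \sum_{i=1}^r c_i a_i \in \mathfrak d \,.
\]
By Lemma \ref{2.1}.3, the first relation gives $c_i = s_i x + t_i y$ with $s_i, t_i \in R$. Then the second one gives $(c - \sum_{i} s_i a_i) x \in \langle x^2, y \rangle$. Using Lemma \ref{2.1}.3 again, we get $c - \sum_i s_i a_i \in \langle x,y \rangle \subset Q$, whence $c \in Q$.

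Now let $J \supset Q$, $HC \subset JC$, and $h \in H$. Then $h x e_0 \in JC \subset J x e_0 + N$. Thus, there is $j \in J$ with $(h-j) x e_0 \in N$, and it follows that $h \in j + Q \subset J$.
\end{proof}

In the next two lemmas, $\Phi \colon \mathcal G (R) \to \mathcal G (S)$ is an arbitrary monoid isomorphism.

\smallskip
\begin{lemma} \label{3.3}
If $I, J \in \mathcal G (R)$ with $I \sim J$ and $I \subset J$, then $I' \subset J'$.
\end{lemma}

\begin{proof}
Let $P \in \mathcal G (R)$ be the ideal with $P' = I' + J'$. We have to show that $P = J$.

(i) Let $C$ be given by Proposition \ref{3.2} for $I$ and $J$. Then $I'C' = J'C'$, whence $P'C' = J'C'$ and $PC = JC$. Thus $P \sim J$, and Property (b) implies that $P \subset J$.

(ii) To prove that $J \subset P$, we may suppose that $P \ne R$. We choose a regular pair $x,y \in P$ and set $L_0 = \langle x^2, y^2 \rangle$ and $L = \langle x,y \rangle^2$. By \eqref{standard}, we have $L_0 L = L^2$, so the ideal $M = L_0' + L'$ of $S$ satisfies $M L' = (L')^2$. By \eqref{reduction}, there is $n \in \N$ with $M^n = L' M^{n-1} = (L')^n$. In particular, $(L_0')^n \subset (L')^n$. We set
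\[
U = J L_0^n \,, \quad V = J L^n \,, \quad \text{and} \quad W = P L^n \,.
\]
Then $U \sim W$ and, because $J' \subset P'$, we have $U' \subset V' \subset W'$.

Let $C_1$ be given by Proposition \ref{3.2} for $U$ and $W$. Since $U'C_1' = W'C_1'$, it follows that $V'C_1' = W'C_1'$. Hence $VC_1 = WC_1 \subset (U+W) C_1$, and Property (b) yields $V \subset U + W$. So for every $z \in J$ we have
\[
z x^{2n-1} y \in L_0^n + P L^n \,.
\]
By Lemma \ref{2.1}.2, the monomials of degree $2n$ in $x$ and $y$ yield an $R/P$-basis of $L^n / P L^n$. The ideal $L_0^n$ is generated by those with even exponents. Comparing the coefficients of $x^{2n-1} y$, we obtain that $z \in P$.
\end{proof}

\smallskip
\begin{lemma} \label{3.4}
If $I, L_0, L \in \mathcal G (R)$ with $L_0 \sim L$ and $IL \subset L_0$, then $I'L' \subset L_0'$.
\end{lemma}

\begin{proof}
We have $I L_0 \sim IL$, and both ideals are contained in $L_0$. Let $C$ be given by Proposition \ref{3.2} for these two ideals, and let $P \in \mathcal G (R)$ be the ideal with $P' = L_0' + I'L'$. Then
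\[
P'C' = L_0'C' + I'L'C' = L_0'C' + I'L_0'C' = L_0'C' \,,
\]
whence $PC = L_0 C$. Thus $P \sim L_0$, and $P \subset L_0$ by Property (b). Now Lemma \ref{3.3} shows that $I'L' \subset P' \subset L_0'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
By symmetry, it suffices to show that $I \subset J$ implies $I' \subset J'$, and we may suppose that $J' \ne S$. We choose a regular pair $x,y \in J'$ and define $L_0, L \in \mathcal G (R)$ by
\[
L_0' = \langle x^2, y^2 \rangle + J' xy \quad \text{and} \quad L' = \langle x,y \rangle^2 \,.
\]
Then $L_0' \sim L'$ by \eqref{standard}, and $J'L' \subset L_0'$. Lemma \ref{3.4}, applied to $\Phi^{-1}$, gives $JL \subset L_0$. Hence $IL \subset L_0$, and Lemma \ref{3.4}, applied to $\Phi$, gives $I'L' \subset L_0'$. In particular, $I' xy \subset \langle x^2, y^2 \rangle + J' xy$, whence $I' \subset J'$ by Lemma \ref{2.1}.2.
\end{proof}

\smallskip
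\section{On isomorphisms between monoids of ideals of noetherian domains} \label{4}
\smallskip

The ideals in $\mathcal G (R)$ form a basis of neighborhoods of zero for a ring topology on $R$. We denote by
\[
\widetilde R = \varprojlim_{I \in \mathcal G (R)} R/I
\]
the associated completion, endowed with the inverse limit topology of the discrete rings $R/I$. Its elements are written as $\xi = (\xi_I)_{I \in \mathcal G (R)}$. For $I \in \mathcal G (R)$, let $\widetilde I$ be the kernel of the surjection $\widetilde R \to R/I$. It is the closure of the image of $I$ in $\widetilde R$, and the ideals $\widetilde I$ are precisely the open ideals of $\widetilde R$.

\smallskip
\begin{theorem} \label{4.1}
For every monoid isomorphism $\Phi \colon \mathcal G (R) \to \mathcal G (S)$, there is a unique isomorphism of topological rings $\sigma \colon \widetilde R \to \widetilde S$ such that
\begin{equation} \label{induced}
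\sigma ( \widetilde I) = \widetilde{\Phi (I)} \quad \text{for all} \quad I \in \mathcal G (R) \,.
\end{equation}
Conversely, every isomorphism of topological rings $\sigma \colon \widetilde R \to \widetilde S$ defines a monoid isomorphism $\Phi$ by \eqref{induced}. In particular, if $\Phi \colon \mathcal I (R) \to \mathcal I (S)$ is any monoid isomorphism, then $R/I \cong S/\Phi (I)$ for all $I \in \mathcal G (R)$.
\end{theorem}

We need two lemmas. Let $\Phi \colon \mathcal G (R) \to \mathcal G (S)$ be a monoid isomorphism and $I \in \mathcal G (R)$. By Theorem \ref{3.1}, $\Phi$ maps the ideals containing $I$ bijectively onto the ideals containing $I'$. We call a ring isomorphism $\tau \colon R/I \to S/I'$ {\it admissible} if $\tau (J/I) = J'/I'$ for all ideals $J \supset I$. In this case, $\tau$ induces an admissible isomorphism $R/J \to S/J'$ for every $J \supset I$.

The first lemma adapts the classical coordinatization argument behind the Fundamental Theorem of Projective Geometry (for versions over rings, see \cite{Ne60, Oj-Sr69, St69}). The required free module of rank three is supplied by a regular pair.

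\smallskip
\begin{lemma} \label{4.2}
For every $I \in \mathcal G (R)$, there is an admissible isomorphism $R/I \to S/I'$.
\end{lemma}

\begin{proof}
We may suppose that $I \ne R$, and we set $A = R/I$ and $B = S/I'$. Let $x,y \in I$ be a regular pair and $L = \langle x,y \rangle^2$. By Lemma \ref{2.1}.2, $L/IL$ is a free $A$-module of rank three, say with basis $e_1, e_2, e_3$. By Theorem \ref{3.1}, the rule $\varphi (N/IL) = N'/I'L'$ defines an isomorphism $\varphi$ from the lattice of submodules of $L/IL$ onto the lattice of submodules of $L'/I'L'$, and
\begin{equation} \label{action}
\varphi (JW) = J' \varphi (W) \quad \text{for all submodules $W$ and all ideals $J \supset I$} \,.
\end{equation}
For $i \in [1,3]$, we set $E_i = A e_i$ and $P_i = \varphi (E_i)$. Then $L'/I'L' = P_1 \oplus P_2 \oplus P_3$.

(i) By \eqref{action}, the map $\mathfrak c \mapsto \mathfrak c P_i$ is an order isomorphism from the ideals of $B$ onto the submodules of $P_i$. Hence $P_i$ is a faithful $B$-module, and $P_i / \mathfrak n P_i$ is simple for all $\mathfrak n \in \max (B)$. Being finitely generated, faithful, and locally cyclic, $P_i$ is locally free of rank one. Therefore $\End_B (P_i) = B$.

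(ii) Let $i, j \in [1,3]$ be distinct. The complements of $E_j$ in $E_i \oplus E_j$ are the pairwise distinct modules $E_{ij} (a) = A (e_i - a e_j)$ with $a \in A$. The complements of $P_j$ in $P_i \oplus P_j$ are the graphs of the homomorphisms $P_i \to P_j$. Thus, there is a bijection $f_{ij} \colon A \to \Hom_B (P_i, P_j)$ such that
\[
\varphi ( E_{ij} (a)) = \{ p - f_{ij} (a) (p) \colon p \in P_i \} \quad \text{for all} \quad a \in A \,.
\]
Since $E_{ij} (1)$ is also a complement of $E_i$, the map $f_{ij} (1)$ is an isomorphism. So, by (i), there is a bijection $\tau_{ij} \colon A \to B$ with $\tau_{ij} (1) = 1$ and $f_{ij} (a) = \tau_{ij} (a) f_{ij} (1)$ for all $a \in A$.

(iii) For all $a, b \in A$, we have
\[
\begin{aligned}
E_{13} (ab) & = \big( E_{12} (a) + E_{23} (b) \big) \cap (E_1 + E_3) \,, \\
E_{13} (a+b) & = \Big( \big( ( E_{12} (a) + E_3) \cap ( E_{13} (b) + E_2) \big) + E_{23} (1) \Big) \cap (E_1 + E_3) \,, \quad \text{and} \\
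a E_2 & = \big( E_1 + E_{12} (a) \big) \cap E_2 \,,
\end{aligned}
\]
where the inner intersection in the second line equals $A (e_1 - a e_2 - b e_3)$. We apply $\varphi$ and evaluate the right hand sides in $P_1 \oplus P_2 \oplus P_3$. This gives
\[
\begin{aligned}
f_{13} (ab) & = f_{23} (b) \circ f_{12} (a) \,, \\
f_{13} (a+b) & = f_{23} (1) \circ f_{12} (a) + f_{13} (b) \,, \quad \text{and} \\
\varphi (a E_2) & = f_{12} (a) (P_1) \,.
\end{aligned}
\]
The first equation shows that $\tau_{13} (ab) = \tau_{12} (a) \tau_{23} (b)$. Taking $a=1$ or $b=1$, we see that $\tau_{12}$, $\tau_{23}$, and $\tau_{13}$ are one and the same multiplicative map $\tau$. The first two equations give $f_{13} (a+b) = f_{13} (a) + f_{13} (b)$, whence $\tau$ is a ring isomorphism.

If $J/I = aA$, then \eqref{action} and the third equation give $J' P_2 = \tau (a) P_2$, whence $J'/I' = \tau (a) B$ by (i). Every ideal of $A$ is a finite sum of principal ideals and $\Phi$ preserves finite sums. Thus $\tau$ is admissible.
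\end{proof}

\smallskip
\begin{lemma} \label{4.3}
Let $I$ be an ideal of $R$ containing a regular pair $x,y$, and let $H \subset I \langle x,y \rangle$ be an ideal. If a ring automorphism $\alpha$ of $R/H$ maps every ideal onto itself, then $\alpha$ induces the identity on $R/I$.
\end{lemma}

\begin{proof}
We calculate in $R/H$. By Lemma \ref{2.1}.2, an equation $sx + ty = 0$ implies that $s \equiv t \equiv 0 \bmod I$. We have $\alpha (x) = ux$ and $\alpha (y) = vy$ with $u, v \in R/H$. Since $x$ is a multiple of $ux$, the element $u$ is a unit modulo $I$. For every $r \in R/H$, there is $t \in R/H$ such that
\[
ux + \alpha (r) vy = \alpha (x + ry) = t (x + ry) \,,
\]
whence $t \equiv u$ and $\alpha (r) v \equiv r u \bmod I$. The case $r=1$ gives $v \equiv u$, and so $\alpha (r) \equiv r \bmod I$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
For every proper ideal $I \in \mathcal G (R)$, we fix a regular pair $x,y \in I$ and set $H_I = I \langle x,y \rangle \in \mathcal G (R)$. By Lemma \ref{4.2}, there are admissible isomorphisms $R/H_I \to S/H_I'$, and by Lemma \ref{4.3} they all induce the same isomorphism $\sigma_I \colon R/I \to S/I'$. Consequently, if $H \in \mathcal G (R)$ with $H \subset H_I$, then every admissible isomorphism $R/H \to S/H'$ induces $\sigma_I$. Taking $H = H_I H_J$, we infer that $\sigma_I$ induces $\sigma_J$ whenever $I \subset J$. Thus $\sigma = \varprojlim \sigma_I$ is an isomorphism of topological rings satisfying \eqref{induced}. Any isomorphism satisfying \eqref{induced} induces admissible isomorphisms on all the rings $R/H_I$. So it induces all the $\sigma_I$, and it is equal to $\sigma$.

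Conversely, an isomorphism of topological rings $\widetilde R \to \widetilde S$ maps the open ideals bijectively onto the open ideals, so that \eqref{induced} defines a bijection $\Phi$. It is multiplicative because $\widetilde{IJ}$ is the closure of $\widetilde I \widetilde J$. The last statement follows from Proposition \ref{2.3}.1.
\end{proof}

\smallskip
\begin{corollary} \label{4.4}
Let $\Phi \colon \mathcal I (R) \to \mathcal I (S)$ be a monoid isomorphism.
\begin{enumerate}
\item $\Phi$ maps the prime ideals $\mathfrak p \in \mathcal G (R)$ bijectively onto the prime ideals in $\mathcal G (S)$, and the local rings $R_{\mathfrak p}$ and $S_{\Phi ( \mathfrak p)}$ have isomorphic completions.

\item Suppose that $R$ is integrally closed. Then $S$ is integrally closed, and $R$ is regular (resp. Gorenstein, resp. Cohen-Macaulay) if and only if $S$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
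1. The first statement holds because $R/I \cong S/I'$ for all $I \in \mathcal G (R)$. For the second one, we localize the compatible isomorphisms $R/\mathfrak p^k \to S/(\mathfrak p')^k$ and pass to the limit.

2. By Proposition \ref{2.3}.2, we have $\overline S = \Phi (R) = S$. Thus, both domains are regular at all primes of height at most one, and 1. applies to all other primes. Each of the three properties holds for a noetherian local ring if and only if it holds for its completion.
\end{proof}

\smallskip
\begin{corollary} \label{4.5}
Let $R$ and $S$ be locally factorial. Then $\mathcal I (R) \cong \mathcal I (S)$ if and only if $|\mathfrak X (R)| = |\mathfrak X (S)|$ and $\widetilde R \cong \widetilde S$ as topological rings. Moreover,
\[
\Aut ( \mathcal I (R)) \cong \Sym ( \mathfrak X (R)) \times \Aut_{\rm top} ( \widetilde R) \,,
\]
where $\Aut_{\rm top} ( \widetilde R)$ is the automorphism group of the topological ring $\widetilde R$.
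\end{corollary}

\begin{proof}
By Proposition \ref{2.3}.1, every isomorphism respects both factors of the decomposition in Lemma \ref{2.2}. Isomorphisms of free abelian monoids are given by bijections of their bases, and the isomorphisms of the second factors are described by Theorem \ref{4.1}.
\end{proof}

The rings of integers of all number fields have isomorphic monoids of ideals. This changes after adjoining two indeterminates.

\smallskip
\begin{corollary} \label{4.6}
Let $D$ and $E$ be orders in algebraic number fields and let $m, n \ge 2$. If $\mathcal I ( D[X_1, \ldots, X_m]) \cong \mathcal I ( E [X_1, \ldots, X_n])$, then $D \cong E$ and $m=n$.
\end{corollary}

\begin{proof}
Theorem \ref{4.1}, applied to $I = \langle X_1, \ldots, X_m \rangle$, shows that $D$ is a factor ring of $E[X_1, \ldots, X_n]$. Hence there is a ring homomorphism $E \to D$, and it is injective because every nonzero ideal of $E$ meets $\N$. Similarly, $D$ embeds into $E$. The composition $D \to E \to D$ extends to an automorphism of $\mathsf q (D)$, which has finite order. So the composition is bijective, whence $E \cong D$. By Corollary \ref{4.4}.1, the maximal heights $m+1$ and $n+1$ of primes of grade at least two coincide.
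\end{proof}

\smallskip
\section{On domains that are determined by their monoids of nonzero ideals} \label{5}
\smallskip

This section is devoted to the following theorem. The ground fields in (b), and the coefficient rings and the numbers of indeterminates in (c), may be different for $R$ and $S$. Isomorphisms of rings are not required to be linear over a ground field, since every ring isomorphism induces an isomorphism of the monoids of ideals.

\smallskip
\begin{theorem} \label{5.1}
Let $R$ and $S$ be noetherian domains that belong to the same one of the following three classes.
\begin{itemize}
\item[(a)] Complete local domains of dimension at least two.

\item[(b)] Affine domains of dimension at least three over uncountable fields.

\item[(c)] Polynomial rings in at least three indeterminates over uncountable noetherian domains.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
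\item The monoids $\mathcal I (R)$ and $\mathcal I (S)$ are isomorphic if and only if the rings $R$ and $S$ are isomorphic.

\item Suppose that $R$ is integrally closed or that we are in Case (c). Then, for every monoid isomorphism $\Phi \colon \mathcal I (R) \to \mathcal I (S)$, there is a unique ring isomorphism $\sigma \colon R \to S$ with $\Phi (I) = \sigma (I)$ for all $I \in \mathcal G (R)$.

\item If $R$ is locally factorial, then $\Aut ( \mathcal I (R)) \cong \Sym ( \mathfrak X (R)) \times \Aut (R)$.
\end{enumerate}
\end{theorem}

The proof has two parts. We first show that the domains in Statement 2 coincide with their completions, and then we descend from the integral closure. We say that $R$ is {\it $\mathcal G$-complete} if the canonical map $R \to \widetilde R$ is bijective. The use of uncountability in the next proposition is modeled on the algebraic analogues of Hartogs' theorem (see Palais \cite{Pa78}).

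\smallskip
\begin{proposition} \label{5.2}
In each of the following cases, $R$ is $\mathcal G$-complete.
\begin{enumerate}
\item $R$ is an integrally closed complete local domain of dimension at least two.

\item $R = D[X_1, \ldots, X_n]$, where $n \ge 3$ and $D$ is an uncountable noetherian domain.

\item $R$ is an integrally closed affine domain of dimension $d \ge 3$ over an uncountable field $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all cases $\mathcal G (R)$ contains a proper ideal and all its powers, so $R \to \widetilde R$ is injective. Let $\xi \in \widetilde R$.

1. The maximal ideal $\mathfrak m$ lies in $\mathcal G (R)$. After subtracting an element of $R = \varprojlim R/\mathfrak m^k$, we may suppose that $\xi_{\mathfrak m^k} = 0$ for all $k \in \N$. Then, for every $I \in \mathcal G (R)$, we have $\xi_I \in \bigcap_k \mathfrak m^k (R/I) = \{0\}$.

2. After enlarging $D$, we may suppose that $n=3$. We grade $R$ by the total degree and set $\mathfrak a = \langle X_1, X_2, X_3 \rangle \in \mathcal G (R)$. The components $\xi_{\mathfrak a^k}$ define a formal power series $\sum_{i \ge 0} f_i$, where $f_i \in R$ is homogeneous of degree $i$. We need three assertions.

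\begin{enumerate}
\item[{\bf A1.}\,] If $H \in \mathcal G (R)$ is homogeneous and $\xi_H = g + H$, where $g$ has the homogeneous components $g_i$, then $f_i - g_i \in H$ for all $i \in \N_0$.

\item[{\bf A2.}\,] Only finitely many $f_i$ are nonzero.

\item[{\bf A3.}\,] Every $\mathfrak m \in \max (R)$ contains a homogeneous ideal $\mathfrak p \in \mathcal G (R)$.
\end{enumerate}

\noindent
{\it Proof of} \,{\bf A1}.\, Both $g$ and $f_0 + \ldots + f_i$ represent $\xi$ modulo the homogeneous ideal $H + \mathfrak a^{i+1}$. Now we compare the components of degree $i$.

\smallskip
\noindent
{\it Proof of} \,{\bf A2}.\, If $f_i \ne 0$, then $f_i (1, X_2, X_3) \ne 0$. Since $D$ is an uncountable domain, we can choose first $a \in D$ and then $b \in D$ such that $f_i (1,a,b) \ne 0$ whenever $f_i \ne 0$. The ideal $H = \langle X_2 - a X_1, X_3 - b X_1 \rangle$ is homogeneous and lies in $\mathcal G (R)$. By {\bf A1}, we have $f_i \in H$ for all large $i$, whence $f_i (1,a,b) = 0$ and $f_i = 0$.

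\smallskip
\noindent
{\it Proof of} \,{\bf A3}.\, Let $\mathfrak p$ be the kernel of the $D$-algebra homomorphism $R \to (R/\mathfrak m)[t]$ with $X_j \mapsto (X_j + \mathfrak m) t$. This is a homogeneous prime ideal with $\mathfrak p \subset \mathfrak m$ and $\mathfrak p \cap D = \mathfrak m \cap D$. The field $R/\mathfrak m$ is a finitely generated algebra over the noetherian domain $D_0 = D/(\mathfrak m \cap D)$. Hence it is algebraic over $D_0$, and $\dim D_0 \le 1$ by \cite[Theorems 22 and 146]{Ka74}. Thus $R/\mathfrak p$ has transcendence degree at most one over $D_0$, and $\dim R/\mathfrak p \le 2$ by the dimension inequality (\cite[Theorem 15.5]{Ma89}).

Assume to the contrary that there is a prime ideal $\mathfrak P \supset \mathfrak p$ with $\depth R_{\mathfrak P} \le 1$, and set $\mathfrak r = \mathfrak P \cap D$. Since $D \to R$ is flat with regular fibers, \cite[Theorem 23.3]{Ma89} gives
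\[
\depth R_{\mathfrak P} = \depth D_{\mathfrak r} + \height ( \mathfrak P / \mathfrak r R) \,.
\]
If $\mathfrak r \ne \{0\}$, then $\mathfrak P = \mathfrak r R$ and $\dim R/\mathfrak P \ge 3$. If $\mathfrak r = \{0\}$, then $D_0 = D$ and $\height ( \mathfrak P) \le 1$, so $R/\mathfrak P$ has transcendence degree at least two over $D_0$. Both are impossible because $R/\mathfrak P$ is a factor ring of $R/\mathfrak p$.

\smallskip
By {\bf A2}, we may subtract a polynomial from $\xi$ and suppose that all $f_i$ are zero. Then {\bf A1} shows that $\xi_H = 0$ for all homogeneous $H \in \mathcal G (R)$. Applying this to the powers of the ideal $\mathfrak p$ from {\bf A3}, we get $\xi_{\mathfrak m^k} = 0$ for all $\mathfrak m \in \max (R)$ and all $k \in \N$. Now \eqref{krull}, applied to $R/I$, shows that $\xi_I = 0$ for all $I \in \mathcal G (R)$.

3. Let $P = K[X_1, \ldots, X_d] \subset R$ be a Noether normalization. In both rings, a proper ideal has grade at least two if and only if its factor ring has dimension at most $d-2$. Hence $IR \in \mathcal G (R)$ for all $I \in \mathcal G (P)$, and $J \cap P \in \mathcal G (P)$ for all $J \in \mathcal G (R)$. So $\xi$ is determined by its components $\xi_{IR} = t_I + IR$, where $I \in \mathcal G (P)$ and $t_I \in R$.

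We embed the finitely generated torsion-free $P$-module $R$ into a free module $P^s$. By 2., there is $w \in P^s$ with $w - t_I \in I P^s$ for all $I \in \mathcal G (P)$. In particular, $w \in R + \mathfrak m^k P^s$ for all $\mathfrak m \in \max (P)$ and all $k \in \N$, whence $w \in R$ by \eqref{krull}. Let $I \in \mathcal G (P)$. By the Artin-Rees Lemma, there is $k \in \N$ with $I^k P^s \cap R \subset IR$. Thus $w \equiv t_{I^k} \equiv t_I \bmod IR$, which shows that $\xi$ is the image of $w$.
\end{proof}

The next proposition recovers the position of a domain inside its integral closure.

\smallskip
\begin{proposition} \label{5.3}
Suppose that $R$ and $S$ have the same quotient field and the same integral closure $T$, that $T$ is a finitely generated module over $R$ and over $S$, and that all maximal ideals of $T$ have height at least two. Suppose further that $T$ is local or that $R$ contains an infinite field. If there is a monoid isomorphism $\Phi \colon \mathcal F (R) \to \mathcal F (S)$ with $\Phi (I) = I$ for all $I \in \mathcal G (T)$, then $R \subset S$.
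\end{proposition}

\begin{proof}
It suffices to show that $R \subset S + \mathfrak a T$ for every proper ideal $\mathfrak a$ of $R$ such that $R/\mathfrak a$ is artinian. Indeed, the ideals $\mathfrak a = \mathfrak n^k T \cap R$ then give $R \subset S + \mathfrak n^k T$ for all $\mathfrak n \in \max (S)$ and all $k \in \N$, and we can apply \eqref{krull} to the $S$-module $T/S$.

We fix such an ideal $\mathfrak a$, set $\mathfrak q = \mathfrak a T$ and $B = T/\mathfrak q$, and denote by $A$ the image of $S$ in $B$. Then $A \subset B$ is a finite extension of artinian rings. Both are finite products of local rings, and every maximal ideal of $A$ lies under a maximal ideal of $B$. Hence $A \cap B^{\times} = A^{\times}$ and, by passing to residue fields, we see that for every finitely generated $A$-module $N$
\begin{equation} \label{generators}
\text{$N$ over $A$ and $N \otimes_A B$ over $B$ have the same minimal number of generators.}
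\end{equation}
The proper ideal $\mathfrak q$ has height at least two, so it contains a regular pair $x,y$ of $T$. We set $\mathfrak b = xT + yT$. By Lemma \ref{2.1}.2, we may identify $\bigoplus_{n \ge 0} \mathfrak b^n / \mathfrak q \mathfrak b^n$ with $B[X,Y]$, where $X$ and $Y$ are the classes of $x$ and $y$. Let $\pi_n \colon \mathfrak b^n \to B[X,Y]_n$ be the projection onto the forms of degree $n$, and set $F = A[X,Y]_3$.

Let $J \in \mathcal F (R)$ be defined by $J' = xS + yS$. Then $\Phi (JT) = J'T = \mathfrak b = \Phi ( \mathfrak b)$, whence $JT = \mathfrak b$ and $\pi_1 (J)$ generates the $B$-module $B[X,Y]_1$. There are $u, v \in J$ such that $U = \pi_1 (u)$ and $V = \pi_1 (v)$ form a basis of this module. If $T$ is local, this follows from Nakayama's Lemma. Otherwise, we consider two linear combinations of a finite generating set of $J$. The determinant of their images is a polynomial in the coefficients, which is nonzero modulo each of the finitely many maximal ideals of $B$. So it becomes a unit for suitable coefficients from an infinite subfield of $R$.

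Let $\lambda_1, \lambda_2 \colon B[X,Y]_3 \to B$ be the coefficients of $U^2V$ and of $UV^2$ with respect to the basis $U^3, U^2V, UV^2, V^3$. We need the following assertion.

\begin{enumerate}
\item[{\bf A.}\,] If $\lambda = \lambda_2$ or $\lambda = \lambda_1 + r \lambda_2$ with $r \in R$, then $\lambda (F) = \varepsilon A$ for some $\varepsilon \in B^{\times}$.
\end{enumerate}

\noindent
{\it Proof of} \,{\bf A}.\, We set $w = u^2 v$ in the first case and $w = uv^2 - r u^2 v$ in the second case, so that $\Ker ( \lambda)$ is generated by $U^3$, $V^3$, and $\pi_3 (w)$. Consider
\[
I = u^3 R + v^3 R + wR + \mathfrak a J^3 \subset J^3 \,.
\]
Then $\mathfrak q \mathfrak b^3 \subset IT \subset \mathfrak b^3$ and $\pi_3 (IT) = \Ker ( \lambda)$. In particular, $IT \in \mathcal G (T)$, whence $I'T = \Phi (IT) = IT$. Every monomial of degree five in $U$ and $V$ is divisible by $U^3$ or by $V^3$. Since $I \mathfrak b^2 \supset \mathfrak q \mathfrak b^5$, it follows that $I \mathfrak b^2 = \mathfrak b^5 = J^3 \mathfrak b^2$. By \eqref{reduction}, there is $n \in \N$ with $I J^{3n} = J^{3n+3}$, and applying $\Phi$ we obtain that
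\[
I' (xS + yS)^{3n} = (xS + yS)^{3n+3} \,.
\]
Thus, for every $z \in I'$, the form $\pi_3 (z) X^{3n} = \pi_{3n+3} (z x^{3n})$ has its coefficients in $A$. This means that $W = \pi_3 (I')$ is an $A$-submodule of $F$. It generates the $B$-module $\pi_3 (I'T) = \Ker ( \lambda)$, whence $(F/W) \otimes_A B \cong B$. By \eqref{generators}, $F/W$ is cyclic, and so is its homomorphic image $\lambda (F)$. Since $\lambda (F)$ generates the $B$-module $B$, a generator of $\lambda (F)$ is a unit of $B$. This proves {\bf A}.

\smallskip
By {\bf A}, there are $\varepsilon_1, \varepsilon_2 \in B^{\times}$ with $\lambda_1 (F) = \varepsilon_1 A$ and $\lambda_2 (F) = \varepsilon_2 A$. The map $( \varepsilon_1^{-1} \lambda_1, \varepsilon_2^{-1} \lambda_2) \colon F \to A^2$ becomes surjective after tensoring with $B$. So it is surjective, by \eqref{generators} applied to its cokernel. Now let $r \in R$. Again by {\bf A}, there is $\varepsilon \in B^{\times}$ such that
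\[
\varepsilon_1 A + r \varepsilon_2 A = ( \lambda_1 + r \lambda_2) (F) = \varepsilon A \,.
\]
Then $\varepsilon^{-1} \varepsilon_1 \in A \cap B^{\times} = A^{\times}$, whence $\varepsilon A = \varepsilon_1 A$ and $r \varepsilon_2 \varepsilon_1^{-1} \in A$. The case $r=1$ shows that $\varepsilon_2 \varepsilon_1^{-1} \in A^{\times}$. Therefore, the image of every $r \in R$ lies in $A$, which means that $R \subset S + \mathfrak a T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
2. If $R$ is integrally closed, then so is $S$ by Corollary \ref{4.4}.2. Hence $R$ and $S$ are $\mathcal G$-complete by Proposition \ref{5.2}. Every ring isomorphism $R \to S$ maps $\mathcal G (R)$ onto $\mathcal G (S)$ and is therefore a homeomorphism. Thus, the claim follows from Proposition \ref{2.3}.1 and Theorem \ref{4.1}.

3. Since $R$ is integrally closed, it is $\mathcal G$-complete, and we can apply Corollary \ref{4.5}.

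1. Let $\Phi \colon \mathcal I (R) \to \mathcal I (S)$ be an isomorphism. By 2., it remains to consider the Classes (a) and (b). In both cases, $\overline R$ and $\overline S$ are finitely generated modules over $R$ and $S$, and they belong to the same class as $R$ and $S$ (\cite[Theorems 4.3.4 and 4.6.3]{Hu-Sw06}). In particular, all their maximal ideals have height at least two. By Proposition \ref{2.3}.2, $\Phi$ extends to an isomorphism $\mathcal F (R) \to \mathcal F (S)$ which maps $\mathcal I ( \overline R)$ onto $\mathcal I ( \overline S)$. By 2., there is a ring isomorphism $\sigma \colon \overline R \to \overline S$ with $\Phi (I) = \sigma (I)$ for all $I \in \mathcal G ( \overline R)$. We extend $\sigma$ to the quotient fields and set $S_0 = \sigma^{-1} (S)$. Then $I \mapsto \sigma^{-1} ( \Phi (I))$ is an isomorphism $\mathcal F (R) \to \mathcal F (S_0)$ which fixes $\mathcal G ( \overline R)$ elementwise. Proposition \ref{5.3}, applied to this isomorphism and to its inverse, shows that $R = S_0$. Hence $\sigma (R) = S$. The converse is obvious.
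\end{proof}

We end with examples concerning the assumptions of Theorem \ref{5.1}.

\smallskip
\begin{example} \label{5.4}~

1. All discrete valuation domains have the monoid of ideals $(\N_0, +)$. So the bound in (a) is sharp.

\smallskip
2. Let $R$ be a regular affine domain of dimension two over $\CC$. Then $|\mathfrak X (R)| = |\max (R)| = |\CC|$, and $\mathcal G (R)$ consists of the ideals of finite colength. Thus $\widetilde R$ is the topological product of the completions of the rings $R_{\mathfrak m}$ with $\mathfrak m \in \max (R)$, and each factor is isomorphic to $\CC [\![ X,Y ]\!]$. By Corollary \ref{4.5}, all these domains have isomorphic monoids of ideals. For example, $\mathcal I ( \CC [X,Y]) \cong \mathcal I ( \CC [X, X^{-1}, Y])$. So the bound in (b) is sharp.

\smallskip
3. Let $K$ and $L$ be the function fields of the isogenous elliptic curves $\CC / ( \Z + i \Z)$ and $\CC / ( \Z + 2i \Z)$. Each of the two fields is isomorphic to a finite extension of the other one, so they have the same finite extensions up to isomorphism. Every finite extension $K( \alpha)$ occurs as the residue field of exactly $|\CC|$ maximal ideals of $K[X,Y]$ (consider the points $( \alpha, c)$ with $c \in K$), and the completions at these ideals are isomorphic to $K( \alpha) [\![ X,Y ]\!]$. The same holds for $L$, and as in 2. we obtain that $\mathcal I (K[X,Y]) \cong \mathcal I (L[X,Y])$.

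An isomorphism $K[X,Y] \to L[X,Y]$ would map $K$ onto $L$. It would also map $\CC$, which is the set of elements having roots of all orders, onto $\CC$. Then the $j$-invariants $12^3$ and $66^3$ of the two curves would be conjugate under an automorphism of $\CC$, which is absurd. So the bound in (c) is sharp.

\smallskip
4. For $m \in [1,2]$, consider the regular three-dimensional affine domain
\[
R_m = \Q [X,Y,U,V] / \langle X^m V - YU - 1 \rangle \,.
\]
Dubouloz and Finston \cite{Du-Fi14} proved that the two associated complex varieties are not isomorphic. Indeed, the second one carries a nowhere vanishing algebraic $3$-form which is exact, and the first one, $\mathrm{SL}_2 ( \CC)$, does not. Hence $R_1 \not\cong R_2$. We claim that $\mathcal I (R_1) \cong \mathcal I (R_2)$.

The action $(U,V) \mapsto (U + tX^m, V + tY)$ makes $\spec (R_m)$ a torsor under the additive group over the punctured plane $Z = \spec ( \Q [X,Y]) \setminus \{ \langle X,Y \rangle \}$. Since $\Q [X,Y]$ is countable, there are nonconstant polynomials $f_1 \mid f_2 \mid \ldots$ such that every nonzero element of $\Q [X,Y]$ divides some $f_j$. The closed subscheme $Z_j \subset Z$ defined by $f_j$ is quasi-affine of dimension one and hence affine, say $Z_j = \spec (A_j)$. So the torsor has a section over $Z_j$. Two such sections differ by an element of $A_j$ and $A_{j+1} \to A_j$ is surjective, whence every section over $Z_j$ extends to $Z_{j+1}$. This yields compatible isomorphisms $R_m / f_j R_m \cong A_j [t]$ for all $j \in \N$.

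A proper ideal $I$ lies in $\mathcal G (R_m)$ if and only if $\dim R_m/I \le 1$. In this case $\Q [X,Y] \to R_m/I$ is not injective, so $I$ contains some $f_j$. Therefore, $\widetilde{R_m}$ is the inverse limit of all factor rings of dimension at most one of the rings $A_j [t]$, and this does not depend on $m$. Since $\mathfrak X (R_m)$ is countably infinite, the claim follows from Corollary \ref{4.5}. So uncountability cannot be dropped in (b).
\end{example}

The domains in Example \ref{5.4}.4 have isomorphic quotient fields. We do not know whether $\mathcal I (R)$ determines the quotient field for all affine domains of dimension at least three over countable fields. Neither do we know whether uncountability is needed in Theorem \ref{5.1}.1 for Class (c). By Corollary \ref{4.6}, it is not needed when the coefficient rings are orders in number fields.

\end{document}
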